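\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{An Optimal Unified Theory of SGD:\\ Acceleration and Matching Lower Bounds}
\author{Claude}
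\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorbunov, Hanzely and Richt\'arik analyzed vanilla, variance-reduced, quantized and coordinate variants of proximal {\tt SGD} in one theorem, and asked for an accelerated counterpart. We show that no method can be accelerated under their assumption alone. We then relax the assumption by adding one parameter, and determine the minimax complexity of the larger class up to absolute constants, simultaneously in all parameters and for both convex and strongly quasi-convex objectives. The upper bound comes from a single-loop momentum method that uses the gradient estimator as a black box. It accelerates the unmodified {\tt SAGA}, {\tt L-SVRG}, {\tt SEGA}, {\tt JacSketch}, {\tt DIANA} and {\tt VR-DIANA} estimators, with any convex regularizer and without extra logarithmic factors. The lower bound holds for arbitrary randomized methods.
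\end{abstract}

\section{Introduction}

We study the composite problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\; F(x)\eqdef f(x)+R(x).
\end{equation}
Here $f$ is convex with $L$-Lipschitz gradient, $R$ is proper, closed and convex, and a minimizer $x^*$ exists. Access to $f$ is through an \emph{estimator}: a randomized procedure, possibly with an internal state, that receives points $x^0,x^1,\dots$ and answers with unbiased estimates $g^k$ of $\nabla f(x^k)$. The state may be a table of old gradients, a vector of old partial derivatives, or the shifts kept by workers that compress their messages.

Let $D_f(x,y)\eqdef f(x)-f(y)-\ip{\nabla f(y)}{x-y}$, and let $\EE_k$ denote expectation given the past. Gorbunov, Hanzely and Richt\'arik \cite{GHR} observed that many estimators satisfy
\begin{equation}\label{eq:GHR}
\begin{aligned}
\EE_k\norm{g^k-\nabla f(x^*)}^2&\le 2A'D_f(x^k,x^*)+B\sigma_k^2+D_1,\\
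\EE_k\,\sigma_{k+1}^2&\le(1-\rho')\sigma_k^2+2CD_f(x^k,x^*)+D_2
\end{aligned}
\end{equation}
for some random sequence $\sigma_k^2$. (We write $A',\rho'$ for their $A,\rho$.) If $f$ is $\mu$-strongly quasi-convex, their Theorem~4.1 implies that proximal {\tt SGD} reaches $\mu\EE\norm{x^k-x^*}^2\le\eps$ after
\begin{equation}\label{eq:GHRrate}
\cO\left(\left(\frac1{\rho'}+\frac{\bar A}{\mu}+\frac{\bar D}{\mu\eps}\right)\log\frac1\eps\right),\qquad
\bar A\eqdef A'+\frac{BC}{\rho'},\quad \bar D\eqdef D_1+\frac{BD_2}{\rho'},
\end{equation}
iterations. This bound is linear in the condition number, and a unified treatment of acceleration is among the open directions listed in \cite{GHR}. Our goal is to find the best complexity that can be obtained from such estimators without changing them.

\section{Existing Routes to Acceleration}

\textbf{Extensions of the unified theory.} The analysis of \cite{GHR} has been carried over to convex objectives \cite{Khaled} and, in modified form, to nonconvex ones \cite{LiRichtarik}. These rates are not accelerated.

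\textbf{Methods built around a snapshot.} {\tt Katyusha} \cite{Katyusha} and its loopless versions \cite{Loopless,QQR} pull the query point towards a snapshot $w^k$ at which the full gradient is known. If $w^k$ is refreshed with probability $\rho$ and the variance is at most $2\Lambda D_f(w^k,x^k)$, the complexity is $\cO((1/\rho+\sqrt{L/\mu}+\sqrt{\Lambda/(\rho\mu)})\log\frac1\eps)$ \cite{QQR,ASVRCD}. The same design underlies accelerated coordinate methods \cite{ASVRCD} and accelerated methods with compression \cite{ADIANA,ECLK,HHY}. In each case the estimator is rebuilt so that it evaluates gradients at the snapshot. Optimal table-based methods exist as well, but they keep a separate point for every summand \cite{RGEM,SSNM}.

\textbf{Generic schemes.} The work closest in aim to ours is that of Driggs, Ehrhardt and Sch\"onlieb \cite{Driggs}, whose momentum scheme accepts many estimators, including biased ones. For {\tt SAGA} with $n$ summands, batch size one and condition number $\kappa$, it gives $n\sqrt\kappa\log\frac1\eps$, whereas the specialized methods give $(n+\sqrt{n\kappa})\log\frac1\eps$. Stochastic {\tt Catalyst} \cite{KM} uses inner loops and loses a logarithmic factor. {\tt RECAPP} \cite{RECAPP} avoids this loss, given an inner solver that meets its error criterion. For finite sums that solver is {\tt SVRG}.

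\textbf{Estimators without memory.} When the variance is bounded by $2AD_f(x^k,x^*)+D$, optimal rates are known from Woodworth and Srebro \cite{WS21} and Ilandarideva et al.\ \cite{IJLL}. This model does not describe variance reduction.

\section{Contributions}

$\bullet$ \textbf{A weaker assumption.} Assumption~\ref{as:key} is implied by \eqref{eq:GHR}. It separates two kinds of noise that \eqref{eq:GHR} merges: noise due to being far from $x^*$, with constant $A$, and noise due to having moved recently, with constant $\Lambda$. The variance-reduced estimators named in the abstract have $A=0$.

$\bullet$ \textbf{Unified acceleration.} For every estimator in this class, Algorithm~\ref{alg:main} has complexity
\begin{equation}\label{eq:headline}
\cO\left(\left(\frac1\rho+\sqrt{\frac L\mu}+\sqrt{\frac{\Lambda}{\rho\mu}}+\frac A\mu\right)\log\frac1\eps+\frac{D}{\mu\eps}\right).
\end{equation}
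The same theorem covers $\mu=0$, and it bounds the objective gap of the last iterate (Theorem~\ref{thm:main}, Corollary~\ref{cor:complexity}).

$\bullet$ \textbf{The minimax complexity.} Bound \eqref{eq:headline} is optimal when $\rho\Lambda=\cO(L)$. For larger $\Lambda$ the optimal dependence on $\Lambda$ becomes logarithmic. Theorem~\ref{thm:minimax} gives matching upper and lower bounds for all $A,\Lambda,D\ge0$ and $\rho\in(0,1]$.

$\bullet$ \textbf{A barrier for the original assumption.} Under \eqref{eq:GHR} alone, no method improves the dependence on $1/\rho'$, $\bar A/\mu$ or $\bar D/(\mu\eps)$ in \eqref{eq:GHRrate}, apart from removing the logarithm on the last term (Theorem~\ref{thm:barrier}). A finer description of the estimator is therefore necessary.

\section{Main Result}\label{sec:main}

We state the assumptions, then the method and its guarantee, and finally the lower bounds. All proofs are in the appendix.

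\textbf{Notation.} Let $\cF_k$ be the history up to and including the choice of $x^k$, and $\EE_k\eqdef\EE[\,\cdot\mid\cF_k]$. We write $\Delta(x)\eqdef F(x)-F(x^*)$ and $v_k\eqdef\EE_k\norm{g^k-\nabla f(x^k)}^2$. A positive number divided by zero is $+\infty$. In all formal statements, $\cO$, $\Omega$ and $\Theta$ hide absolute constants only.

\subsection{Key assumption}

In the examples of \cite{GHR}, $\sigma_k^2$ measures how far the state of the estimator is from the state that would be ideal at $x^*$. A practical estimator does not know $x^*$, so the same measurement makes sense at any reference point $u$. Our assumption records this.

\begin{assumption}\label{as:key}
There are constants $A,\Lambda,D\ge0$ and $\rho\in(0,1]$ with the following property. For any adaptively chosen queries, $\EE_k g^k=\nabla f(x^k)$, and there are $\cF_k$-measurable random functions $\Psi_k:\R^d\to[0,\infty)$, with $\Psi_0$ fixed in advance, such that
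\begin{equation}\label{eq:key1}
v_k+\EE_k\Psi_{k+1}(u)\le(1-\rho)\Psi_k(u)+2\Lambda D_f(u,x^k)+2AD_f(x^k,x^*)+D
\end{equation}
for every $\cF_k$-measurable point $u$, and
\begin{equation}\label{eq:key2}
\Psi_k(u')\le2\Psi_k(u)+\frac{4\Lambda}{\rho}D_f(u,u')\qquad\text{for all }u,u'\in\R^d.
\end{equation}
\end{assumption}

Inequality \eqref{eq:key2} is a triangle inequality for a squared distance. It holds trivially if $\Psi_k$ does not depend on $u$. The next lemma gives a sufficient condition in the format of \eqref{eq:GHR}.

\begin{lemma}\label{lem:convert}
Let an unbiased estimator and nonnegative random functions $\sigma_k^2(\cdot)$ satisfy, for some $\rho'\in(0,1]$ and $\ell\ge 0$, and for $u,u'$ as above,
\begin{align}
v_k&\le2A'D_f(x^k,x^*)+B\sigma_k^2(x^k)+D_1,\label{eq:c1}\\
\EE_k\sigma_{k+1}^2(u)&\le(1-\rho')\sigma_k^2(u)+2\rho'\ell D_f(u,x^k)+2CD_f(x^k,x^*)+D_2,\label{eq:c2}\\
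\sigma_k^2(u')&\le2\sigma_k^2(u)+4\ell D_f(u,u').\label{eq:c3}
\end{align}
Then Assumption~\ref{as:key} holds with
\[
\Psi_k=\frac{4B}{\rho'}\sigma_k^2,\qquad\rho=\frac{\rho'}2,\qquad\Lambda=6B\ell,\qquad A=A'+\frac{4BC}{\rho'},\qquad D=D_1+\frac{4BD_2}{\rho'}.
\]
In particular, \eqref{eq:GHR} implies Assumption~\ref{as:key} with $\Lambda=0$.
\end{lemma}

For $f$ we keep the condition used in \cite{GHR}, but allow $\mu=0$.

\begin{assumption}\label{as:mu}
For some $\mu\ge0$ and all $x\in\R^d$ we have $D_f(x^*,x)\ge\frac\mu2\norm{x-x^*}^2$.
\end{assumption}

\subsection{The method}

\begin{algorithm}[h]
\caption{Accelerated proximal {\tt SGD} with a black-box estimator}\label{alg:main}
\begin{algorithmic}
\Require $x^0\in\operatorname{dom}R$, a number $\lambda\ge0$ with $\mu+\lambda>0$, rates $\tau_0\ge\tau_1\ge\dots>0$
\State $y^0=z^0=w^0=x^0$, \quad $H_0=1$, \quad $p=\rho/8$
\For{$k=0,1,2,\dots$}
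\State $\mu_k=\mu+\lambda/H_k$, \quad $q_k=(p+\tau_k)/(1+\tau_k)$, \quad $H_{k+1}=(1+\tau_k)H_k$
\State $x^k=(y^k+pw^k+4\tau_kz^k)/(1+p+4\tau_k)$
\State Call the estimator at $x^k$ to obtain $g^k$
\State $z^{k+1}=\argmin_z\big\{\ip{g^k}{z}+R(z)+\frac\mu2\norm{z-x^k}^2+\frac{\mu_k}{8\tau_k}\norm{z-z^k}^2\big\}$
\State $y^{k+1}=(y^k+pw^k+4\tau_kz^{k+1})/(1+p+4\tau_k)$
\State $w^{k+1}=(1-q_k)w^k+q_ky^{k+1}$
\EndFor
\end{algorithmic}
\end{algorithm}

An iteration costs one call to the estimator and one proximal step. The coupling of three points, and the cancellation of variance against a Bregman divergence, come from {\tt Katyusha} \cite{Katyusha,Loopless}. Queries that interpolate between an iterate and a running average also appear in \cite{Jain,SF}.

The new ingredient is the way $w^k$ is analyzed. No gradient is evaluated at $w^k$, and the estimator never sees it. We regard $w^k$ as the mean of the probability measure
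\begin{equation}\label{eq:nu}
\nu_0\eqdef\delta_{x^0},\qquad\nu_{k+1}\eqdef(1-q_k)\nu_k+q_k\delta_{y^{k+1}},
\end{equation}
and we average Assumption~\ref{as:key} over reference points $u\sim\nu_k$. The snapshot is thus needed only in the proof.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:key} and~\ref{as:mu} hold, put $\cL\eqdef L+\Lambda/\rho$, and let the deterministic nonincreasing sequence $\tau_k$ satisfy
\begin{equation}\label{eq:tau}
0<\tau_k\le\frac1{40}\min\left\{\rho,\ \sqrt{\frac{\mu_k}{\cL}},\ \frac{\mu_k}{A}\right\}.
\end{equation}
Then for all $k\ge0$ the iterates of Algorithm~\ref{alg:main} obey
\begin{equation}\label{eq:main}
\EE\left[\Delta(y^k)+\frac{\mu_k}2\norm{z^k-x^*}^2\right]\le\frac1{H_k}\left(U+19D\sum_{j=0}^{k-1}\frac{\tau_j^2H_j}{\mu_j}\right),
\end{equation}
where $U\eqdef2\Delta(x^0)+\frac{\mu_0}2\norm{x^0-x^*}^2+\frac{16\tau_0^2}{\mu_0}\Psi_0(x^0)$. If $\mu>0$, $\lambda=0$ and $\tau_k\equiv\tau$, the right-hand side is at most $(1+\tau)^{-k}U+19\tau D/\mu$.
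\end{theorem}

As in \cite{GHR}, constant parameters give linear convergence to a neighbourhood of the solution, and to the solution itself if $D=0$. Decreasing rates handle $D>0$ and $\mu=0$ together. The initial phase of geometrically growing weights used below follows an idea from \cite{Varag}. For $r,\eps>0$ define
\[
\mu_\eps\eqdef\mu+\frac{\eps}{r^2},\qquad\Gamma_\eps\eqdef\log\left(2+\frac{\mu r^2}{\eps}\right).
\]

\begin{corollary}\label{cor:complexity}
Let Assumptions~\ref{as:key} and~\ref{as:mu} hold, and suppose that
\[
\norm{x^0-x^*}\le r,\qquad G\ge\max\left\{\Delta(x^0),\ \mu r^2,\ \rho r\sqrt{\Psi_0(x^0)}\right\},\qquad 0<\eps\le G.
\]
With $\lambda=G/r^2$ and the rates in \eqref{eq:schedule}, Algorithm~\ref{alg:main} achieves $\EE\Delta(y^N)\le\eps$ for
\begin{equation}\label{eq:complexity}
N=\cO\left(\frac1\rho\log\frac{2G}\eps+\left(\sqrt{\frac{L+\Lambda/\rho}{\mu_\eps}}+\frac A{\mu_\eps}\right)\Gamma_\eps+\frac D{\mu_\eps\eps}\right).
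\end{equation}
\end{corollary}

For $\mu>0$ this implies \eqref{eq:headline}. For $\mu=0$ it reads
\[
N=\cO\left(\frac1\rho\log\frac{2G}\eps+\sqrt{\frac{(L+\Lambda/\rho)r^2}{\eps}}+\frac{Ar^2}\eps+\frac{Dr^2}{\eps^2}\right).
\]
If only \eqref{eq:GHR} is known, we recover \eqref{eq:GHRrate} without the logarithm on the noise term, plus a term $\sqrt{L/\mu}\log\frac1\eps$. That term is dominated whenever $A'\ge\sqrt{L\mu}$, and in particular in the usual case $A'\ge L$.

\subsection{Optimality}

A \emph{method} is any randomized rule that, given $d$, $R$ and the parameters, chooses each query and its output $\hat x$ as a measurable function of the previous answers. We impose no span condition and no bound on the queries.

Fix $L,\mu,A,\Lambda,D,\rho,r$. Consider all instances of \eqref{eq:problem}, in all dimensions, and all estimators, such that Assumptions~\ref{as:key} and~\ref{as:mu} hold and
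\begin{equation}\label{eq:init}
\norm{x^*}\le r,\qquad\Delta(0)\le Lr^2,\qquad\rho^2\Psi_0(0)\le L^2r^2.
\end{equation}
Let $\cN(\eps)$ be the least number of calls with which some method guarantees $\EE\Delta(\hat x)\le\eps$ on this class. Define the \emph{memory time} $\cT\eqdef1/\log\frac1{1-\rho}$, with $\cT=0$ for $\rho=1$. It satisfies $\frac1\rho-1\le\cT\le\frac1\rho$.

\begin{theorem}\label{thm:minimax}
For all $A,\Lambda,D\ge0$, $\rho\in(0,1]$, $0\le\mu\le L/2$ and $0<\eps\le10^{-6}Lr^2$,
\begin{equation}\label{eq:minimax}
\cN(\eps)=\Theta\left(\cT\log\frac{Lr^2}\eps+\left[1+\cT\log\left(1+\sqrt{\frac{\rho\Lambda}L}\right)\right]\sqrt{\frac L{\mu_\eps}}\,\Gamma_\eps+\frac{A\,\Gamma_\eps}{\mu_\eps}+\frac D{\mu_\eps\eps}\right).
\end{equation}
If $\rho\Lambda\le L$, the upper bound is attained by Algorithm~\ref{alg:main}. Otherwise it is attained by Algorithm~\ref{alg:main} with each query repeated and the later half of the answers averaged. The lower bound holds already for $R=0$ and strongly convex $f$.
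\end{theorem}

Restrictions on $\mu$ and $\eps$ of this kind are unavoidable. If $\mu=L$, one exact gradient solves the problem, and if $\eps\ge Lr^2$, no call is needed.

The next result shows why \eqref{eq:GHR} had to be refined.

\begin{theorem}\label{thm:barrier}
Let $A'\ge2\mu>0$, $B>0$, $C,D_1,D_2\ge0$, $\rho'\in(0,\frac12]$ and $0<\eps\le10^{-5}\mu r^2$. Consider $R=0$ and $f(x)=\frac\mu2\norm{x-x^*}^2$ with $\norm{x^*}\le r$. Suppose a method achieves $\EE\Delta(\hat x)\le\eps$ with $N$ calls in every dimension, for all such $f$ and all unbiased estimators satisfying \eqref{eq:GHR} with $\sigma_0^2=\mu^2r^2/(\rho'B)$. Then
\[
N=\Omega\left(\left(\frac1{\rho'}+\frac{\bar A}\mu\right)\log\frac{\mu r^2}\eps+\frac{\bar D}{\mu\eps}\right).
\]
\end{theorem}

\section{Old Estimators, New Rates}

Table~\ref{tbl:rates} lists what Theorem~\ref{thm:main} gives for the estimators with memory treated in \cite{GHR}. Except for {\tt SEGA}, $f$ is an average of $n$ convex functions $f_i$. For {\tt VR-DIANA}, each $f_i$ is in turn an average of $m$ convex functions $f_{ij}$. We write $\hat L\ge L$ for the smoothness constant of the summands, $\omega$ for the variance parameter of the compressor, $\kappa=L/\mu$ and $\hat\kappa=\hat L/\mu$.

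\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|c|}
\hline
Estimator & $1/\rho$ & $\Lambda$ & Proximal {\tt SGD} & Algorithm~\ref{alg:main}\\
\hline
{\tt SAGA}, {\tt L-SVRG} & $n$ & $\hat L$ & $n+\hat\kappa$ & $n+\sqrt{n\hat\kappa}$\\
{\tt SEGA} & $d$ & $dL$ & $d\kappa$ & $d\sqrt\kappa$\\
{\tt JacSketch} & $\frac1{\lambda_{\min}}$ & $\frac{\lambda_{\max}\cL_2}{n^2\lambda_{\min}}$ & $\frac1{\lambda_{\min}}+\frac{\cL_1+\Lambda}\mu$ & $\frac1{\lambda_{\min}}+\sqrt\kappa+\sqrt{\frac{\Lambda}{\lambda_{\min}\mu}}$\\
{\tt DIANA} & $1+\omega$ & $\frac{\omega\hat L}n$ & $\omega+(1+\frac\omega n)\hat\kappa$ & $\omega+\sqrt\kappa+\sqrt{\frac{\omega(1+\omega)\hat\kappa}n}$\\
{\tt VR-DIANA} & $m+\omega$ & $\frac{(1+\omega)\hat L}n$ & $m+\omega+(1+\frac\omega n)\hat\kappa$ & $m+\omega+\sqrt\kappa+\sqrt{\frac{(1+\omega)(m+\omega)\hat\kappa}n}$\\
\hline
\end{tabular}
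\caption{Parameters and iteration complexities, up to absolute constants and the factor $\log\frac1\eps$. In every row $A=D=0$. The rates of proximal {\tt SGD} are from \cite{GHR,Horvath}. The constant $\cL_1$ is as in \cite{GHR}; the other {\tt JacSketch} constants are defined in Appendix~\ref{app:cases}.}
\label{tbl:rates}
\end{table}

\textbf{Finite sums and coordinates.} The {\tt SAGA} row improves the generic bound of \cite{Driggs} for batch size one by a factor of up to $\sqrt n$. It matches the rate of \cite{SSNM} with one component gradient per iteration instead of two, and without a table of points. The {\tt SEGA} row matches the rate of \cite{ASVRCD} for uniform sampling and a general regularizer, and needs no full gradients.

\textbf{Quantization.} The {\tt DIANA} row attains the optimal rate of \cite{HHY} with the original estimator. For $\mu=0$, Corollary~\ref{cor:complexity} gives
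\[
\cO\left((1+\omega)\log\frac{2G}\eps+\Big(1+\frac\omega{\sqrt n}\Big)\sqrt{\frac{\hat Lr^2}\eps}\right).
\]
This agrees with the lower bound of \cite{HHY} up to the initial data inside the logarithm. The upper bound in that paper has $\omega(\hat Lr^2/\eps)^{1/3}$ as its first term. We do not know of earlier proofs of the {\tt VR-DIANA} and {\tt JacSketch} rows.

\textbf{Noisy and vanilla estimators.} At noise level $\sigma^2$, the estimators {\tt N-SAGA}, {\tt N-SEGA} and {\tt DIANA} with stochastic local gradients keep the parameters of their rows. They acquire $D=5\sigma^2$, $D=5d\sigma^2$ and $D\le5(1+\omega)\sigma^2/n$, respectively. The memoryless estimators of \cite{GHR} ({\tt SGD}, {\tt SGD-SR}, {\tt SGD-MB}, {\tt SGD-star}, {\tt Q-SGD-SR}) are covered with $\Psi_k=0$. For them \eqref{eq:complexity} has the form known from \cite{WS21,IJLL}.

\section{Limitations and Extensions}

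$\bullet$ Theorem~\ref{thm:minimax} concerns the whole class. A particular estimator may admit a better bound, especially if one may change it. For finite sums, the term $n\log\frac1\eps$ can be reduced in this way \cite{VRADA,RECAPP}.

$\bullet$ The numerical constants are not optimized, the method needs the parameters as input, and we report no experiments.

$\bullet$ Biased estimators and nonconvex objectives are not covered.

\appendix
\part*{Appendix}

\section{Special Cases}\label{app:cases}

In the first four subsections we apply Lemma~\ref{lem:convert} with $A'=C=0$ and $\sigma_k^2(u)=\norm{h^k-\cH(u)}^2$. Here $h^k$ is the state of the estimator, and $\cH$ is a map into a Euclidean space that satisfies
\begin{equation}\label{eq:H}
\norm{\cH(u)-\cH(u')}^2\le2\ell D_f(u,u').
\end{equation}
This gives \eqref{eq:c3}. It also gives \eqref{eq:c2} once we show
\begin{equation}\label{eq:refresh}
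\EE_k\sigma_{k+1}^2(u)\le(1-\rho')\sigma_k^2(u)+\rho'\norm{\cH(x^k)-\cH(u)}^2+D_2.
\end{equation}
For the gradient maps below, \eqref{eq:H} follows from the standard inequality \eqref{eq:coco}.

\subsection{{\tt SAGA}, {\tt N-SAGA} and {\tt L-SVRG}}

These estimators \cite{SAGA,GHR,Loopless} return $g^k=\nabla f_i(x^k)-h_i^k+\frac1n\sum_jh_j^k$ for a uniform index $i$. {\tt SAGA} then sets $h_i^{k+1}=\nabla f_i(x^k)$. {\tt L-SVRG} instead refreshes all entries with probability $1/n$.

Take $\cH(u)=(\nabla f_i(u))_{i}$ with squared norm $\frac1n\sum_i\norm{\cdot}^2$, so that $\ell=\hat L$. Bounding the variance by the second moment gives $v_k\le\sigma_k^2(x^k)$, so $B=1$. Each entry is refreshed with probability $1/n$, which gives \eqref{eq:refresh} with $\rho'=1/n$. In {\tt N-SAGA} the evaluated gradient carries centred noise of variance at most $\sigma^2$. This adds $D_1=\sigma^2$ and $D_2=\sigma^2/n$.

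\subsection{{\tt SEGA} and {\tt N-SEGA}}

For a uniform coordinate $i$, {\tt SEGA} \cite{SEGA} returns $g^k=h^k+d(\nabla_if(x^k)-h_i^k)e_i$ and sets $h_i^{k+1}=\nabla_if(x^k)$. With $\cH=\nabla f$ and $\ell=L$, the same argument gives $B=d$ and $\rho'=1/d$. In {\tt N-SEGA} each partial derivative carries centred noise of variance at most $\sigma^2/d$. This adds $D_1=d\sigma^2$ and $D_2=\sigma^2/d$.

\subsection{{\tt JacSketch}}

Let $\cH(u)=[\nabla f_1(u),\dots,\nabla f_n(u)]$, with $\norm X^2=\operatorname{Tr}(XW^{-1}X^\top)$ for a weight matrix $W\succ0$. The estimator \cite{Jac} draws $\Pi=S(S^\top WS)^\dagger S^\top W$ and a scalar $\theta$ with $\EE[\theta\Pi]e=e$, where $e$ is the all-ones vector. It sets
\[
g^k=\tfrac1nh^ke+\tfrac\theta n(\cH(x^k)-h^k)\Pi e,\qquad h^{k+1}=h^k(I-\Pi)+\cH(x^k)\Pi.
\]
Let $\lambda_{\min}>0$ be the least eigenvalue of $\EE\Pi$, and $\lambda_{\max}$ the largest eigenvalue of $W^{1/2}\operatorname{Cov}(\theta\Pi e)W^{1/2}$. Let $\cL_2$ satisfy $\EE\norm{(\cH(u)-\cH(u'))\Pi}^2\le2\cL_2D_f(u,u')$. We need this for all pairs of points, whereas \cite{GHR} uses only $u'=x^*$. Such a constant exists because the $f_i$ are convex and smooth.

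Since $g^k-\nabla f(x^k)=\frac1n(\cH(x^k)-h^k)(\theta\Pi e-e)$, we may take $B=\lambda_{\max}/n^2$. The map $X\mapsto X\Pi$ is an orthogonal projection for our norm, and $\EE\norm{X\Pi}^2\ge\lambda_{\min}\norm X^2$. Hence \eqref{eq:H} holds with $\ell=\cL_2/\lambda_{\min}$. By Pythagoras' theorem,
\[
\EE_k\sigma_{k+1}^2(u)\le(1-\lambda_{\min})\sigma_k^2(u)+2\cL_2D_f(u,x^k).
\]
This is \eqref{eq:c2} with $\rho'=\lambda_{\min}$.

\subsection{{\tt DIANA}}

In {\tt DIANA} \cite{DIANA,Horvath}, worker $i$ forms an unbiased estimate $g_i^k$ of $\nabla f_i(x^k)$ and sends $m_i^k=Q(g_i^k-h_i^k)$. The compressor satisfies $\EE Q(a)=a$ and $\EE\norm{Q(a)-a}^2\le\omega\norm a^2$, and the workers act independently. With $\alpha=1/(1+\omega)$,
\[
g^k=\frac1n\sum_i(h_i^k+m_i^k),\qquad h_i^{k+1}=h_i^k+\alpha m_i^k.
\]
Take $\cH$ as for {\tt SAGA}, and let $\sigma^2$ bound the average conditional variance of the $g_i^k$. By independence,
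\begin{equation}\label{eq:diana1}
v_k\le\frac\omega n\sigma_k^2(x^k)+\frac{1+\omega}n\sigma^2.
\end{equation}
For fixed vectors $h,g,b$ we have
\[
\EE\norm{h+\alpha Q(g-h)-b}^2\le\norm{h-b}^2+2\alpha\ip{h-b}{g-h}+\alpha\norm{g-h}^2=(1-\alpha)\norm{h-b}^2+\alpha\norm{g-b}^2.
\]
Taking $b=\nabla f_i(u)$ and averaging gives
\begin{equation}\label{eq:diana2}
\EE_k\sigma_{k+1}^2(u)\le(1-\alpha)\sigma_k^2(u)+2\alpha\hat LD_f(u,x^k)+\alpha\sigma^2.
\end{equation}
Thus $B=\omega/n$, $\rho'=\alpha$, $\ell=\hat L$, $D_1=(1+\omega)\sigma^2/n$ and $D_2=\alpha\sigma^2$.

\subsection{{\tt VR-DIANA}}

Here each $g_i^k$ is a local {\tt SAGA} or {\tt L-SVRG} estimator with table $(h_{ij}^k)_{j\le m}$ \cite{Horvath}. Keep $\sigma_k^2$ from the previous subsection and put
\[
s_k(u)=\frac1{nm}\sum_{i,j}\norm{h_{ij}^k-\nabla f_{ij}(u)}^2,\qquad b=\frac{1+\omega}n,\qquad\delta=\hat LD_f(u,x^k).
\]
Inequalities \eqref{eq:diana1} and \eqref{eq:diana2} hold with $s_k(x^k)$ in place of $\sigma^2$. Both $\sigma_k^2$ and $s_k$ satisfy \eqref{eq:c3} with $\ell=\hat L$. Omitting the argument $u$, we get
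\[
v_k\le b(2\sigma_k^2+2s_k+8\delta),\quad
\EE_k\sigma_{k+1}^2\le(1-\alpha)\sigma_k^2+2\alpha s_k+6\alpha\delta,\quad
\EE_ks_{k+1}\le\big(1-\tfrac1m\big)s_k+\tfrac{2\delta}m.
\]
For $\Psi_k=b(4\sigma_k^2/\alpha+20ms_k)$ these combine to
\[
v_k+\EE_k\Psi_{k+1}\le\Psi_k-b(2\sigma_k^2+10s_k)+72b\delta.
\]
So \eqref{eq:key1} holds with $\rho=\frac12\min\{\alpha,\frac1m\}$, $\Lambda=36b\hat L$ and $A=D=0$. Inequality \eqref{eq:key2} holds because $4\hat Lb(4/\alpha+20m)\le48b\hat L/\rho\le 4\Lambda/\rho$.

\section{Proofs of the Upper Bounds}

\subsection{Basic facts and inequalities}

A convex function $\varphi$ with $L$-Lipschitz gradient satisfies \cite[Theorem~2.1.5]{Nesterov}
\begin{equation}\label{eq:coco}
\norm{\nabla\varphi(u)-\nabla\varphi(u')}^2\le2LD_\varphi(u,u')\le L^2\norm{u-u'}^2.
\end{equation}
For $\varphi=D_f(\cdot,x^*)$ this gives $\norm{\nabla\varphi(y)}^2\le2L\varphi(y)$, and therefore
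\[
\varphi(x)\le\varphi(y)+\ip{\nabla\varphi(y)}{x-y}+\tfrac L2\norm{x-y}^2\le2\varphi(y)+L\norm{x-y}^2.
\]
Since $-\nabla f(x^*)\in\partial R(x^*)$, we have $\varphi\le\Delta$. Hence
\begin{equation}\label{eq:shift}
D_f(x,x^*)\le2\Delta(y)+L\norm{x-y}^2\qquad\text{for all }x,y.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:convert}}

By \eqref{eq:c1} and \eqref{eq:c3},
\[
v_k\le2A'D_f(x^k,x^*)+2B\sigma_k^2(u)+4B\ell D_f(u,x^k)+D_1.
\]
Add $4B/\rho'$ times \eqref{eq:c2}. The coefficient of $\sigma_k^2(u)$ becomes $\frac{4B}{\rho'}(1-\frac{\rho'}2)$, and that of $D_f(u,x^k)$ becomes $12B\ell$. This is \eqref{eq:key1}. Inequality \eqref{eq:key2} follows from \eqref{eq:c3}, because $16B\ell/\rho'\le4\Lambda/\rho$. For the last claim, let $\sigma_k^2(u)$ be constant in $u$, take $\ell=0$, and use $v_k\le\EE_k\norm{g^k-\nabla f(x^*)}^2$. \qed

\subsection{Two key lemmas}

The measure $\nu_k$ in \eqref{eq:nu} has deterministic weights, $\cF_k$-measurable atoms in $\operatorname{dom}R$, and mean $w^k$. Define
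\[
\Phi_k\eqdef\int\Delta\,d\nu_k,\qquad S_k\eqdef\int\Psi_k\,d\nu_k,\qquad\beta_k\eqdef\int D_f(u,x^k)\,d\nu_k(u),
\]
\[
Q_k\eqdef\EE_k\norm{y^{k+1}-x^k}^2,\qquad\chi_k\eqdef2AD_f(x^k,x^*)+D,\qquad c_k\eqdef\frac{16\tau_k^2}{\mu_k}.
\]
Condition \eqref{eq:tau} implies
\begin{equation}\label{eq:small}
c_kL\le\frac1{100},\qquad c_k\Lambda\le\frac\rho{100},\qquad c_kA\le\frac{2\tau_k}5,\qquad q_k\le\frac\rho8+\frac\rho{40}\le\frac\rho6.
\end{equation}
The first lemma concerns the method. It produces negative multiples of $\beta_k$ and $Q_k$.

\begin{lemma}\label{lem:descent}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{multline*}
(1+p+4\tau_k)\EE_k\Delta(y^{k+1})+\frac{\mu_k+4\tau_k\mu}2\EE_k\norm{z^{k+1}-x^*}^2\\
\le\Delta(y^k)+p\Phi_k+\frac{\mu_k}2\norm{z^k-x^*}^2+c_kv_k-p\beta_k-24LQ_k.
\end{multline*}
\end{lemma}

\begin{proof}
Write $a=4\tau_k$, $T=1+p+a$, $\zeta=g^k-\nabla f(x^k)$, and
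\[
\psi(u)=f(x^k)+\ip{\nabla f(x^k)}{u-x^k}+R(u)-F(x^*)=\Delta(u)-D_f(u,x^k).
\]
The function $\psi$ is convex. We have $\psi(y^k)\le\Delta(y^k)$, and Jensen's inequality gives $\psi(w^k)\le\Phi_k-\beta_k$. By the definition of $y^{k+1}$ and \eqref{eq:coco},
\begin{equation}\label{eq:d1}
T\Delta(y^{k+1})\le\Delta(y^k)+p(\Phi_k-\beta_k)+a\psi(z^{k+1})+\frac{LT}2\norm{y^{k+1}-x^k}^2.
\end{equation}
The point $z^{k+1}$ minimizes the $(\mu_k+a\mu)$-strongly convex function
\[
z\mapsto a\psi(z)+a\ip\zeta z+\frac{a\mu}2\norm{z-x^k}^2+\frac{\mu_k}2\norm{z-z^k}^2.
\]
Assumption~\ref{as:mu} says that $\psi(x^*)+\frac\mu2\norm{x^*-x^k}^2\le0$. Comparing the values at $z^{k+1}$ and $x^*$ therefore gives
\begin{equation}\label{eq:d2}
a\psi(z^{k+1})+\frac{\mu_k+a\mu}2\norm{z^{k+1}-x^*}^2\le a\ip\zeta{x^*-z^{k+1}}+\frac{\mu_k}2\norm{z^k-x^*}^2-\frac{\mu_k}2\norm{z^{k+1}-z^k}^2.
\end{equation}
By unbiasedness and Young's inequality,
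\[
a\EE_k\ip\zeta{x^*-z^{k+1}}=a\EE_k\ip\zeta{z^k-z^{k+1}}\le c_kv_k+\frac{\mu_k}4\EE_k\norm{z^{k+1}-z^k}^2.
\]
Now combine \eqref{eq:d1} and \eqref{eq:d2}, and use $z^{k+1}-z^k=\frac Ta(y^{k+1}-x^k)$. The coefficient of $Q_k$ is $\frac{LT}2-\frac{T^2}{4c_k}$. It is at most $-24L$ by \eqref{eq:small} and $T\ge1$.
\end{proof}

The second lemma concerns the estimator. It shows that $\beta_k$ and $Q_k$ pay for moving the reference measure.

\begin{lemma}\label{lem:memory}
Under the hypotheses of Theorem~\ref{thm:main},
\[
v_k+\EE_kS_{k+1}\le\left(1-\frac\rho2\right)S_k+4\Lambda\beta_k+\frac76\chi_k+\frac{\Lambda L}3Q_k.
\]
\end{lemma}

\begin{proof}
Integrating \eqref{eq:key1} against $\nu_k$ gives
\begin{equation}\label{eq:m1}
v_k+\EE_k\int\Psi_{k+1}\,d\nu_k\le(1-\rho)S_k+2\Lambda\beta_k+\chi_k.
\end{equation}
The new atom $y^{k+1}$ is not $\cF_k$-measurable, so we reach it through $x^k$. By \eqref{eq:key2} and \eqref{eq:coco},
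\[
\Psi_{k+1}(y^{k+1})\le2\Psi_{k+1}(x^k)+\frac{2\Lambda L}\rho\norm{y^{k+1}-x^k}^2,\qquad\Psi_k(x^k)\le2S_k+\frac{4\Lambda}\rho\beta_k.
\]
Inequality \eqref{eq:key1} at $u=x^k$ reads $v_k+\EE_k\Psi_{k+1}(x^k)\le(1-\rho)\Psi_k(x^k)+\chi_k$. Together these give
\begin{equation}\label{eq:m2}
v_k+\EE_k\Psi_{k+1}(y^{k+1})\le4(1-\rho)S_k+\frac{8\Lambda}\rho\beta_k+2\chi_k+\frac{2\Lambda L}\rho Q_k.
\end{equation}
Add $1-q_k$ times \eqref{eq:m1} to $q_k$ times \eqref{eq:m2}. Since $q_k\le\rho/6$, the coefficient of $S_k$ is $(1+3q_k)(1-\rho)\le1-\rho/2$. The coefficients of $\beta_k$, $\chi_k$ and $Q_k$ are at most $4\Lambda$, $7/6$ and $\Lambda L/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the Lyapunov function
\[
V^k\eqdef\Delta(y^k)+\Phi_k+\frac{\mu_k}2\norm{z^k-x^*}^2+\left(1-\frac\rho2\right)c_kS_k.
\]
Add $c_k$ times Lemma~\ref{lem:memory} to Lemma~\ref{lem:descent}, so that $c_kv_k$ cancels. By \eqref{eq:shift} and \eqref{eq:small},
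\[
\tfrac76c_k\chi_k\le2\tau_k\EE_k\Delta(y^{k+1})+\tau_kLQ_k+\tfrac76c_kD.
\]
The total coefficient of $\beta_k$ is $4c_k\Lambda-p\le0$. That of $Q_k$ is $(c_k\Lambda/3+\tau_k-24)L\le0$. Dropping both terms leaves
\begin{multline*}
\EE_k\left[(1+p+2\tau_k)\Delta(y^{k+1})+\frac{\mu_k+4\tau_k\mu}2\norm{z^{k+1}-x^*}^2+c_kS_{k+1}\right]\\
\le\Delta(y^k)+p\Phi_k+\frac{\mu_k}2\norm{z^k-x^*}^2+\left(1-\frac\rho2\right)c_kS_k+\frac76c_kD.
\end{multline*}
Add $(1-p)\Phi_k$ to both sides and use
\[
(1+\tau_k)\Phi_{k+1}=(1-p)\Phi_k+(p+\tau_k)\Delta(y^{k+1}),\qquad(1+\tau_k)\mu_{k+1}=\mu_k+\tau_k\mu.
\]
The second identity and $\tau_{k+1}\le\tau_k$ give $c_{k+1}\le(1+\tau_k)c_k$. As $\tau_k\le\rho/40$, it follows that $(1+\tau_k)(1-\frac\rho2)c_{k+1}\le c_k$. Therefore
\[
(1+\tau_k)\EE_kV^{k+1}\le V^k+\frac{19\tau_k^2D}{\mu_k}.
\]
Multiplying by $H_k$, taking expectations and summing proves \eqref{eq:main}, because $V^0\le U$. The last claim follows from $\sum_{j<k}\tau H_j=H_k-1$. \qed

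\subsection{Proof of Corollary~\ref{cor:complexity}}

Put $\bar H=8G/\eps$ and $m(H)=\mu+\lambda/H$, so that $\mu_k=m(H_k)$. Choose $\tau_k=\phi(H_k)$, where
\begin{equation}\label{eq:schedule}
\phi(H)\eqdef\frac1{40}\min\left\{\rho,\ \sqrt{\frac{m(H)}\cL},\ \frac{m(H)}A,\ \frac{\eps\,m(H)}{2D}\sqrt{\frac{\bar H}H}\right\}.
\end{equation}
The function $\phi$ is positive and nonincreasing, so Theorem~\ref{thm:main} applies. Let $N$ be the first index with $H_N\ge\bar H$. Then $H_N\le2\bar H$.

\emph{Accuracy.} We have $U\le2G+G+G/100\le4G$, so $U/H_N\le\eps/2$. Next, $\tau_jH_j=H_{j+1}-H_j\le2.1\sqrt{H_j}\,(\sqrt{H_{j+1}}-\sqrt{H_j})$. With the last entry of \eqref{eq:schedule}, this gives
\[
19D\sum_{j<N}\frac{\tau_j^2H_j}{\mu_j}\le\frac{19\eps}{80}\sqrt{\bar H}\sum_{j<N}\frac{H_{j+1}-H_j}{\sqrt{H_j}}\le\frac\eps2\sqrt{\bar HH_N}\le\frac\eps2H_N.
\]
Hence $\EE\Delta(y^N)\le\eps$.

\emph{Number of iterations.} Since $\phi(H_k)\le2\log(H_{k+1}/H_k)$ and $\phi$ is nonincreasing,
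\[
N\le2\int_1^{2\bar H}\frac{dH}{H\phi(H)}.
\]
Bound $1/\phi$ by $40$ times the sum of the reciprocals of the four entries in \eqref{eq:schedule}. The first entry contributes $\cO(\rho^{-1}\log(2G/\eps))$. Let $t_0=\lambda/(2\bar H)=\eps/(16r^2)$. For $s\in\{\frac12,1\}$, substituting $t=\lambda/H$ and splitting at $t=\mu+t_0$ gives
\[
\int_1^{2\bar H}\frac{dH}{H\,m(H)^s}\le\int_{t_0}^\infty\frac{dt}{t(\mu+t)^s}\le\frac{\log(1+\mu/t_0)+1/s}{(\mu+t_0)^s}=\cO\left(\frac{\Gamma_\eps}{\mu_\eps^s}\right).
\]
This handles the second and third entries. The fourth contributes $\cO(D/(\mu_\eps\eps))$, because $m(H)\ge\mu+t_0$ on the range of integration and $\int_1^{2\bar H}(H\bar H)^{-1/2}dH\le2\sqrt2$. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:minimax}}

By \eqref{eq:init} we may apply Corollary~\ref{cor:complexity} with $x^0=0$ and $G=Lr^2$. Since $\mu_\eps\le L$,
\begin{equation}\label{eq:absorb}
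\log\frac{2Lr^2}\eps=\log\frac L{\mu_\eps}+\log\frac{2\mu_\eps r^2}\eps=\cO\left(\sqrt{\frac L{\mu_\eps}}\,\Gamma_\eps\right).
\end{equation}
Denote the square bracket in \eqref{eq:minimax} by $\Xi$.

\emph{Case $\rho\Lambda\le L$.} From $1/\rho\le1+\cT$ we get $\sqrt{\Lambda/\rho}\le\sqrt L\,(1+\cT)\sqrt{\rho\Lambda/L}\le2\sqrt L\,\Xi$. So \eqref{eq:complexity} and \eqref{eq:absorb} give the claim.

\emph{Case $\rho\Lambda>L$.} Let $t=\lceil1/\rho+\cT\log(\rho\Lambda/L)\rceil$ and $\eta=(1-\rho)^t$. Then $t=\cO(\Xi)$, $t\ge1/\rho$ and $\eta\le L/(e\rho\Lambda)\le1/e$. Define a new estimator which, given $x$, calls the old one $2t$ times at $x$ and averages the last $t$ answers. It is unbiased.

Number these calls $0,\dots,2t-1$, condition on the history before them, and put $\chi=2AD_f(x,x^*)+D$. Iterating \eqref{eq:key1} gives
\[
\EE\Psi_t(x)\le\eta\Psi_0(x)+t\chi,\qquad\EE\Psi_{2t}(u)\le\eta^2\Psi_0(u)+\frac{2\Lambda}\rho D_f(u,x)+t\chi.
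\]
Summing \eqref{eq:key1} at $u=x$ gives $\sum_{j=t}^{2t-1}\EE v_j\le\EE\Psi_t(x)+t\chi$. The errors of the calls are martingale differences. By \eqref{eq:key2}, the variance $\tilde v$ of the average thus satisfies
\[
\tilde v\le\frac{\eta\Psi_0(x)+2t\chi}{t^2}\le\frac\eta{t^2}\left(2\Psi_0(u)+\frac{4\Lambda}\rho D_f(u,x)\right)+\frac{2\chi}t.
\]
For $\tilde\Psi\eqdef8\eta\Psi/t^2$ we obtain
\begin{align*}
\tilde v+\EE\tilde\Psi_{2t}(u)&\le\left(\tfrac14+\eta^2\right)\tilde\Psi_0(u)+20\eta\rho\Lambda D_f(u,x)+\frac{(2+8\eta)\chi}t\\
&\le\tfrac12\tilde\Psi_0(u)+8LD_f(u,x)+\frac{5\chi}t.
\end{align*}
Also $\tilde\Psi(u')\le2\tilde\Psi(u)+12LD_f(u,u')$. So the new estimator satisfies Assumption~\ref{as:key} with $(A,\Lambda,D,\rho)$ replaced by $(5A/t,\,4L,\,5D/t,\,\frac12)$. It satisfies \eqref{eq:init} too, since $\frac14\tilde\Psi\le\rho^2\Psi$. By Corollary~\ref{cor:complexity} and \eqref{eq:absorb}, the total number of calls to the old estimator is
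\[
2t\cdot\cO\left(\sqrt{\frac L{\mu_\eps}}\,\Gamma_\eps+\frac{A\,\Gamma_\eps}{t\mu_\eps}+\frac D{t\mu_\eps\eps}\right),
\]
as required. \qed

\section{Proofs of the Lower Bounds}

Throughout this section $R=0$.

\subsection{A Gaussian instance}

Let $f(x)=\frac\mu2\norm{x-x^*}^2$ with $\mu>0$. Given positive numbers $s_k$, put
\[
J_0=2/r^2,\qquad J_{k+1}=J_k+\mu^2/s_k.
\]
The \emph{Gaussian estimator} answers call $k$ with $\nabla f(x^k)$ plus independent $N(0,\frac{s_k}dI)$ noise, provided that
\begin{equation}\label{eq:far}
\norm{x^j-x^*}^2\ge\frac1{2J_j}\qquad\text{for all }j\le k.
\end{equation}
Otherwise it returns the exact gradient. So either $v_k=0$, or $v_k=s_k$ and $2D_f(x^j,x^*)\ge\mu/(2J_k)$ for all $j\le k$.

\begin{lemma}\label{lem:gauss}
If a method makes $N$ calls to the Gaussian estimator and achieves $\EE\Delta(\hat x)\le\eps$ for all $d$ and all $\norm{x^*}\le r$, then $J_N\ge\mu/(8\eps)$.
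\end{lemma}

\begin{proof}
Draw $x^*\sim N(0,\frac1{dJ_0}I)$ and write $x^N=\hat x$. First run the method with the noise always switched on. Call $k$ then reveals $x^*$ plus independent $N(0,\frac{s_k}{\mu^2d}I)$ noise. Given the random seed of the method and the first $k$ answers, $x^k$ is determined and $x^*$ is Gaussian with covariance $\frac1{dJ_k}I$.

Among balls of a given radius, the one centred at the mean has the largest Gaussian measure. By Chebyshev's inequality,
\[
\Prob\left(\norm{x^k-x^*}^2<\tfrac1{2J_k}\right)\le\Prob\left(\chi_d^2<\tfrac d2\right)\le\tfrac8d,\qquad\Prob(\norm{x^*}>r)\le\tfrac2d.
\]
Take $d\ge16(N+2)$. With probability at least $\frac12$, we have $\norm{x^*}\le r$ and \eqref{eq:far} holds for $k=N$. On this event the run coincides with the run against the Gaussian estimator, and $\Delta(\hat x)\ge\mu/(4J_N)$. Averaging the guarantee over $x^*$ in the ball gives $\eps\ge\mu/(8J_N)$.
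\end{proof}

\subsection{Proof of Theorem~\ref{thm:barrier}}

Define $\sigma_{k+1}^2$ to be the right-hand side of the second line of \eqref{eq:GHR}. With $t_k=(1-\rho')^k$, use the Gaussian estimator with
\[
s_k=t_kB\sigma_0^2+(1-t_k)\left(\frac{\bar A\mu}{4J_k}+\bar D\right).
\]
We have $\EE_k\norm{g^k}^2=2\mu D_f(x^k,x^*)+v_k$. When the noise is on,
\[
\sigma_k^2\ge t_k\sigma_0^2+\frac{1-t_k}{\rho'}\left(\frac{C\mu}{2J_k}+D_2\right),\qquad2(A'-\mu)D_f(x^k,x^*)\ge\frac{A'\mu}{4J_k}.
\]
Hence the first line of \eqref{eq:GHR} holds. It also holds when the noise is off.

Let $X=\mu r^2/\eps\ge10^5$. Lemma~\ref{lem:gauss} gives $J_N\ge X/(8r^2)$. From $s_k\ge t_kB\sigma_0^2$ and $\rho'\le\frac12$ we get $J_k\le(1+e^{2\rho'k})/r^2$. It follows that $N\ge\frac1{2\rho'}\log\frac X{16}$.

For $k_0=\lceil1/\rho'\rceil$ the same estimate gives $J_{k_0}\le22/r^2\le J_N/2$, so $N>k_0$. For $k\ge k_0$ we have $1-t_k\ge\frac12$, and therefore
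\[
J_{k+1}\le(1+8\mu/\bar A)J_k,\qquad J_{k+1}\le J_k+2\mu^2/\bar D.
\]
These yield $N\ge\frac{\bar A}{8\mu}\log\frac X{176}$ and $N\ge\frac{\bar D}{32\mu\eps}$. Averaging the three lower bounds proves the theorem. \qed

\subsection{Exact gradients and randomized methods}

The next lemma is a version of a classical bound. It uses Nesterov's chain \cite{Nesterov}, flattened near zero as in \cite{WS16}. We include a proof because we need it for unbounded queries and with no loss inside the logarithm.

\begin{lemma}\label{lem:chain}
Let $L\ge2\mu>0$ and $r>0$. For every method that uses at most $K$ exact gradients, there is an $L$-smooth, $\mu$-strongly convex $f$ with $\norm{x^*}\le r$ such that
\[
\Prob\left(\Delta(\hat x)\ge\frac{\mu r^2}{18}e^{-9K\sqrt{\mu/L}}\right)>\frac34.
\]
\end{lemma}

\begin{proof}
\emph{The function.} Put $\bar\mu=5\mu/4$ and $\beta=L/16$, and let $q\in(0,1)$ solve $\beta(1-q)^2=\bar\mu q$. Then $\log\frac1q\le q^{-1/2}-q^{1/2}=\sqrt{20\mu/L}$, so $q^{2K}\ge e^{-9K\sqrt{\mu/L}}$. Fix $m\ge K+2$ with $q^{2(m-K)}\le\frac12$.

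For orthonormal vectors $b_1,\dots,b_m$, let $a_i=b_i-b_{i+1}$ for $i<m$, and $a_m=\sqrt{1-q}\,b_m$. Then $\sum_ia_ia_i^\top\preceq4I$. Let $x^\circ=s\sum_iq^ib_i$, with $s>0$ chosen so that $\norm{x^\circ}=r/2$. With $\varrho(x)=\sqrt{1+\norm x^2}$ and $c\ge0$, define
\[
f_c(x)=\frac{\bar\mu}2\norm x^2-sq\big(\bar\mu+\beta(1-q)\big)\ip{b_1}x+\frac\beta2\sum_{i=1}^m\big(|\ip{a_i}x|-c\varrho(x)\big)_+^2.
\]
The equation for $q$ gives $\nabla f_0(x^\circ)=0$.

The gradient of $f_c$ is locally Lipschitz. Almost everywhere,
\[
\nabla^2f_c=\bar\mu I+\beta\sum_{i:\,|\ip{a_i}x|>c\varrho}\Big[(\pm a_i-c\nabla\varrho)(\pm a_i-c\nabla\varrho)^\top-c\big(|\ip{a_i}x|-c\varrho\big)\nabla^2\varrho\Big],
\]
where $\pm$ is the sign of $\ip{a_i}x$. We have $\norm{\nabla\varrho}\le1$, $0\preceq\nabla^2\varrho\preceq I/\varrho$ and $|\ip{a_i}x|\le2\varrho$. So the eigenvalues lie in $[\bar\mu-2\beta mc,\ \bar\mu+\beta(2+c\sqrt m)^2]$. As $\bar\mu+4\beta\le7L/8$, the function $f_c$ is $L$-smooth and $\mu$-strongly convex for small $c$.

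Its minimizer satisfies $\norm{x^*-x^\circ}\le\norm{\nabla f_c(x^\circ)}/\mu$. This bound does not depend on $d$ or on the $b_i$, and it tends to $0$ with $c$. Fix $c>0$ so small that, in addition,
\begin{equation}\label{eq:csmall}
\norm{x^*-x^\circ}+c\sqrt{m(1+4r^2)}\le rq^K/50.
\end{equation}
In particular $\norm{x^*}\le r$.

\emph{Hiding the chain.} Take $d=mn$ and split the coordinates into $m$ blocks of size $n$. Draw the $b_i$ independently, with $b_i$ a uniform standard basis vector of block $i$. We may assume that the method makes exactly $K$ calls.

Consider the run in which call $j=1,\dots,K$ is answered after deleting the summands $i\ge j$ from $f_c$. Let $u_1,\dots,u_K$ be its queries and $u_{K+1}$ its output. Answer $j$ involves only $u_j$ and $b_1,\dots,b_j$, so $u_j$ is independent of $b_j,\dots,b_m$. Hence $\EE[\ip{u_j}{b_i}^2/\varrho(u_j)^2]\le1/n$ for $i\ge j$. For $n>16m^2/c^2$, Markov's inequality and a union bound show that, with probability greater than $\frac34$,
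\[
|\ip{u_j}{b_i}|<\tfrac c2\varrho(u_j)\qquad\text{for all }j\le K+1\text{ and }j\le i\le m.
\]
On this event the deleted summands vanish near each query. By induction the run is then the true run on $f_c$, and $\hat x=u_{K+1}$.

\emph{The error.} The projection of $x^\circ$ onto the span of $b_{K+1},\dots,b_m$ has squared norm
\[
\frac{r^2}4\,q^{2K}\,\frac{1-q^{2(m-K)}}{1-q^{2m}}\ge\frac{r^2q^{2K}}8.
\]
If $\norm{\hat x}\le2r$, the projection of $\hat x$ has norm at most $c\sqrt{m(1+4r^2)}$. Then \eqref{eq:csmall} gives $\norm{\hat x-x^*}\ge(8^{-1/2}-\frac1{50})rq^K\ge rq^K/3$. If $\norm{\hat x}>2r$, this bound is immediate. So $\Delta(\hat x)\ge\mu r^2q^{2K}/18$ on the event. By averaging, some fixed choice of the $b_i$ has the required property.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:minimax}}

Suppose a method achieves accuracy $\eps$ on the class with $N$ calls. It suffices to bound $N$ below by each term of \eqref{eq:minimax} separately. Put
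\[
\mu'=\max\{\mu,\,10^5\eps/r^2\}\le L/2,\qquad X=\mu'r^2/\eps\ge10^5,\qquad\theta=(1-\rho)^2.
\]
Then $\mu'=\Theta(\mu_\eps)$ and $\log X=\Theta(\Gamma_\eps)$. Every $L$-smooth, $\mu'$-strongly convex $f$ with $\norm{x^*}\le r$ satisfies Assumption~\ref{as:mu} and the first two conditions in \eqref{eq:init}. Terms that equal zero need no proof, so we assume $\rho<1$ in Steps 2 and~4.

\textbf{Step 1: the terms with $A$ and $D$.} Use the Gaussian estimator with curvature $\mu'$. Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:J}
J_N/J_0\ge X/16,\qquad J_N-J_0\ge\mu'/(16\eps).
\end{equation}
Both $s_k=A\mu'/(2J_k)$ and $s_k=D$ satisfy Assumption~\ref{as:key} with $\Psi_k=0$. The first choice gives $J_N=(1+2\mu'/A)^NJ_0$, so $N\ge\frac A{2\mu'}\log\frac X{16}$. The second gives $N\ge\frac D{16\mu'\eps}$.

\textbf{Step 2: the initial memory.} Use the same estimator with $\Psi_k\equiv\theta^kL^2r^2/\rho^2$ and $s_k=\rho(1-\rho)\Psi_k$. Then $s_k+\Psi_{k+1}=(1-\rho)\Psi_k$, so the instance is in the class. Summing the geometric series gives $J_N-J_0\le\mu'^2\theta^{-N}/(2L^2r^2)$. By \eqref{eq:J}, $\theta^{-N}\ge Lr^2/(8\eps)$, that is, $N\ge\frac\cT2\log\frac{Lr^2}{8\eps}$.

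\textbf{Step 3: the deterministic term.} Let $2\mu'\le L'\le L$. Suppose a method with $K$ exact gradients achieves $\Prob(\Delta(\hat x)\le4\eps)\ge\frac14$ for all $L'$-smooth, $\mu'$-strongly convex $f$ with $\norm{x^*}\le r$. Lemma~\ref{lem:chain} then implies
\begin{equation}\label{eq:K}
K\ge\frac19\sqrt{\frac{L'}{\mu'}}\log\frac X{72}>1.
\end{equation}
The exact gradient is an admissible estimator. By Markov's inequality, \eqref{eq:K} applies with $K=N$ and $L'=L$. Thus $N=\Omega(\sqrt{L/\mu_\eps}\,\Gamma_\eps)$.

\textbf{Step 4: the term with $\Lambda$.} It remains to show that
\begin{equation}\label{eq:goal}
N=\Omega\left(\cT\log\left(1+\sqrt{\rho\Lambda/L}\right)\sqrt{L/\mu'}\,\log X\right).
\end{equation}
If $\rho\Lambda<12\mu'$, the expression inside $\Omega$ is at most $\sqrt{12}\,\cT\log(Lr^2/\eps)$, and Step~2 suffices. Otherwise put
\[
L'=\min\{L,\rho\Lambda/6\}\ge2\mu',\qquad s=\frac{\rho\Lambda}{6L'}\ge1,
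\]
and let $f$ be $L'$-smooth and $\mu'$-strongly convex with $\norm{x^*}\le r$. We hide gradients behind coin flips, as in \cite{Arjevani,HHY,Lobanov}. Here the success probability depends on the time since the last success.

\emph{The estimator.} Let
\[
\underline\omega=\frac\theta{1-\theta},\qquad\omega_0=\frac{(1-\rho)s}\rho,\qquad\omega_{j+1}=\max\{\theta\omega_j,\underline\omega\},\qquad\pi_j=\frac1{1+\omega_j}.
\]
We have $\underline\omega/\omega_0=\frac{1-\rho}{(2-\rho)s}\le\frac1{2s}$. Hence $\underline\omega\le\omega_j\le\omega_0$ and $\pi_j\le1-\theta\le2\rho$. Moreover,
\begin{equation}\label{eq:odds}
(1-\pi_j)\omega_{j+1}\le\theta\omega_j.
\end{equation}
This is clear if $\omega_{j+1}=\theta\omega_j$. Otherwise the left-hand side equals $\omega_j\underline\omega/(1+\omega_j)\le\omega_j\underline\omega/(1+\underline\omega)=\theta\omega_j$.

The state is a pair $(h,j)$, initially $(\nabla f(0),0)$. A call at $x$ \emph{succeeds} with probability $\pi_j$. In that case it returns $h+(\nabla f(x)-h)/\pi_j$, and the state becomes $(\nabla f(x),0)$. Otherwise it returns $h$, and the state becomes $(h,j+1)$. The answer is unbiased, with variance $v=\omega_j\norm{\nabla f(x)-h}^2$.

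\emph{The estimator is in the class.} Let $M=\frac2{\rho(1-\rho)}$ and $\Psi(u)=M\omega_j\norm{h-\nabla f(u)}^2$. Write $\Psi^+$ for this function after the call. By \eqref{eq:odds} and \eqref{eq:coco},
\[
v+\EE\Psi^+(u)\le(2+M\theta)\,\omega_j\norm{h-\nabla f(u)}^2+(4+4\rho M)\,\omega_0L'D_f(u,x).
\]
Now $2+M\theta=(1-\rho)M$ and $\omega_0L'=(1-\rho)\Lambda/6$. So the right-hand side is at most $(1-\rho)\Psi(u)+2\Lambda D_f(u,x)$, which gives \eqref{eq:key1}. Inequality \eqref{eq:key2} holds since $4M\omega_0L'\le4\Lambda/\rho$. Finally, $\Psi_0(0)=0$.

\emph{Successes are rare.} The numbers of calls $Z_1,Z_2,\dots$ needed for each new success are independent and identically distributed, and they do not depend on $f$ or on the queries. Let $t=\frac\cT2\log(1+s)$, so that $\theta^{-t}=1+s$. Since $\pi_j\le\theta^{-j}/\omega_0$,
\[
\Prob(Z_1\le t)\le\sum_{j<\lfloor t\rfloor}\frac{\theta^{-j}}{\omega_0}\le\frac{\underline\omega}{\omega_0}(\theta^{-t}-1)\le\frac12.
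\]
Put $K=\lfloor2N/t\rfloor+1$. With probability at least $\frac12$, at least $K/2$ of $Z_1,\dots,Z_K$ exceed $t$. Their sum then exceeds $N$, so at most $K-1$ of the $N$ calls succeed.

\emph{Conclusion.} Simulate the run with exact gradients, using one at the origin and one per success. Stop and output $0$ if more than $K$ are needed. The simulation achieves $\Delta(\hat x)\le4\eps$ with probability at least $\frac12-\frac14=\frac14$. So \eqref{eq:K} holds, and in particular $K\ge2$. Therefore
\[
N\ge\frac{t(K-1)}2\ge\frac{tK}4=\Omega\left(\cT\log(1+s)\sqrt{L'/\mu'}\,\log X\right).
\]
If $\rho\Lambda\le6L$, then $s=1$ and $\sqrt{6L'}=\sqrt{\rho\Lambda}\ge\sqrt L\log(1+\sqrt{\rho\Lambda/L})$. Otherwise $L'=L$ and $2\log(1+s)\ge\log(1+\sqrt{6s})=\log(1+\sqrt{\rho\Lambda/L})$. In both cases \eqref{eq:goal} follows. \qed

\end{document}
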